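\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\inte}{int}

\title{Visibility with Multiple Diffuse Reflections\\ Has Quadratic Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the region of a simple $n$-gon that is lit by a point source after at most $k$ diffuse reflections. In 1998, Prasad, Pal and Dey conjectured that its maximum complexity is $\Theta(n^2)$. The best upper bound independent of $k$ has been $O(n^9)$. We prove the conjecture: in a polygon with no three collinear vertices the lit region has complexity $O(n^2)$, with a constant that does not depend on $k$. We also show that every edge carries only $O(n)$ lit intervals. This yields an algorithm that finds a diffuse reflection path with the fewest reflections in $O(n^3\log n)$ time, where the previous bound was $O(n^9)$.
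\end{abstract}

\section{Introduction}

\emph{Reflection} is one of the most natural ways to extend visibility. A mirror reflects \emph{specularly}, sending each ray on in a single direction. A matte wall reflects \emph{diffusely}: each of its lit points becomes a new source that shines in all inward directions. Diffuse reflection is a basic ingredient of rendering, and it also models signals that are relayed by devices mounted on walls.

This paper concerns diffuse reflection in a simple polygon with $n$ vertices. The region seen directly from a point has linear complexity. Aronov et al.~\cite{one} showed that after one diffuse reflection the lit region is still simply connected and has maximum complexity $\Theta(n^2)$. Further reflections make it much harder to describe. It can have a hole after two reflections, and $\Omega(n)$ holes after three~\cite{holes}. Moreover, each lit interval of the boundary can light $\Omega(n)$ intervals in the next step, so the obvious bounds are exponential in the number $k$ of reflections. For specular reflection this growth does occur~\cite{specular}.

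Prasad, Pal and Dey~\cite{ppd} proved an upper bound of $O(n^{2\lceil (k+1)/2\rceil+1})$ for diffuse reflection, and conjectured that the true answer is $\Theta(n^2)$. Aronov, Davis, Iacono and Yu~\cite{adiy} removed the dependence on $k$, obtaining $O(n^9)$. To our knowledge, the gap between $\Omega(n^2)$ and $O(n^9)$ has not been narrowed since; see~\cite{bishnu,radius}. In contrast, the number of reflections needed to light the whole polygon is well understood~\cite{diameter,radius}.

The same gap affects the computation of a path with the fewest diffuse reflections. The best running time reported for simple polygons is $O(n^9)$, based on~\cite{adiy} (see~\cite{radius,minlink}), and Bishnu et al.~\cite{bishnu} list an algorithm of low polynomial degree as an open problem. They give a cubic algorithm for a restricted class of paths. Ghosh et al.~\cite{ghosh-approx} give a 3-approximation in $O(n^2)$ time. In polygons with holes the problem is NP-hard~\cite{minlink}.

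In related work, Hurtado et al.~\cite{terrain} study the union of the viewsheds of many viewpoints on a terrain. On 1.5D terrains they follow a single \emph{shadow ray} per viewpoint, and drop a viewpoint once it is \emph{dominated} by another. On 2.5D terrains they charge the vertices of the union to \emph{pairs} of viewpoints. We borrow their terms, and our argument resembles theirs in both respects, with the lit intervals of the boundary as viewpoints. A polygon has no left-to-right order, so we direct all shadow rays towards a fixed target, as in the greedy construction of minimum-link paths~\cite{suri}. Once the dominated intervals are dropped, each interval has at most one relevant successor, and their number cannot multiply. Tracing lit intervals back to vertices also appears in~\cite{bishnu}, for the restricted paths studied there.

\paragraph{Problem Statement.}
Let $P$ be a closed simple polygon with $n$ vertices, and let $s\in\inte P$ be the light source. As in~\cite{radius}, we assume that no three vertices are collinear. Edges are regarded as open segments, and an \emph{interval} is an open subsegment of an edge. Two distinct points \emph{see} each other if the open segment between them lies in $\inte P$. We write $\Vis(A)$ for the set of points seen by some point of $A$.

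\begin{definition}
A \emph{diffuse reflection path} is a polygonal path in which consecutive points see each other and all intermediate points, the \emph{reflections}, lie on edges of $P$.
\end{definition}

\begin{definition}
The \emph{lit region} $V_k$ consists of $s$ and all points reached from $s$ by a diffuse reflection path with at most $k$ reflections. The \emph{lit boundary} $L_k$ is the part of $V_k$ on the edges of $P$. Points outside $V_k$ are \emph{dark} at step $k$.
\end{definition}

The \emph{complexity} of $V_k$ is the number of vertices and edges in the subdivision of $P$ into lit and dark parts. Isolated dark points and dark segments are counted too.

\paragraph{Results.}
Table~\ref{tab:results} lists our results. In Section~\ref{sec:boundary} we show that $L_k$ has $O(n)$ components on each edge, and derive the algorithm for optimal paths. In Section~\ref{sec:interior} we show that $V_k$ has complexity $O(n^2)$ for all $k$. Together with the $\Omega(n^2)$ lower bound~\cite{one,ppd}, this settles the conjecture of Prasad, Pal and Dey.

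\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Previously & This paper\\
\midrule
Maximum complexity of $V_k$ & $\Omega(n^2)$, $O(n^9)$ & $\Theta(n^2)$\\
Path with fewest reflections & $O(n^9)$ & $O(n^3\log n)$\\
\bottomrule
\end{tabular}
\caption{Bounds for a simple polygon with $n$ vertices. Running times are in the real RAM model.}
\label{tab:results}
\end{table}

\section{The Lit Boundary}\label{sec:boundary}

We first bound the number of lit intervals, and then explain how to compute them. A \emph{chord} is a segment with endpoints on $\partial P$ whose relative interior lies in $\inte P$. We denote by $\pi(p,q)$ the geodesic (shortest path in $P$) from $p$ to $q$.

\subsection{Complexity of the Lit Boundary}

\paragraph{Some properties of visibility in simple polygons.}
We use the following standard facts (see~\cite{ghlst,book}).
\begin{itemize}
\item[(F1)] If the sides of a triangle lie in $P$, then its interior lies in $\inte P$. A geodesic meets a convex subset of $P$ in a connected set. A chord cuts $P$ into two closed subpolygons, each of which contains the geodesic between any two of its points.
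\item[(F2)] Suppose that $x$ sees a vertex $v$. We say that $x$ \emph{faces} an edge $f$ incident to $v$ if the angle between $vx$ and $f$, measured inside $P$, is less than $\pi$. In that case $x$ sees all points of $f$ close enough to $v$. The point $x$ faces at least one of the two edges at $v$.
\item[(F3)] A point or an interval sees at most one interval on each edge. The points of $\inte P$ not seen by an interval $A$ are those lying in the \emph{pockets} of $A$. A pocket $\Pi$ is a closed subpolygon, disjoint from $A$, that is cut off by a chord called its \emph{window}. Two pockets of $A$ share no point of $\inte P$. One end of the window is a vertex, the \emph{pivot}, where $\Pi$ has an angle less than $\pi$. The window extends backwards through the pivot to a segment in $P$ that ends in the closure of $A$. Every geodesic from $A$ to $\Pi$ passes through the pivot.
\end{itemize}
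We call the other end of a window its \emph{far end}. Following~\cite{radius}, the edge at the pivot that bounds the pocket is the \emph{lead edge}. The \emph{size} $|\Pi|\ge1$ of a pocket is the number of vertices of $P$ in $\Pi$ that are not on its window.

The set $L_{j+1}$ consists of $L_0$ and the points on edges that are seen from $L_j$. Hence each $L_j$ is a finite union of intervals. Furthermore,
\begin{equation}\label{eq:union}
V_k\cap\inte P=\Vis(L_{k-1})\cap\inte P\qquad(k\ge1).
\end{equation}
Indeed, let $p\in\inte P$ be seen by $s$, and extend $sp$ until it meets $\partial P$. It ends either in $L_0$, or at a vertex where $s$ and $p$ face a common edge. In both cases $p$ is seen from $L_0$, and so is $s$.

An edge cannot stay partly lit for long. A bound of this kind also underlies the approximation algorithm in~\cite{ghosh-approx}.

\begin{lemma}\label{lem:edge}
If $L_j$ meets an edge $e$, then $L_{j+4}$ contains $e$.
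\end{lemma}

\begin{proof}
In a triangulation of $P$, the apex $v$ of the triangle on $e$ sees all of $e$. Let $f_1,f_2$ be the edges at $v$, and let $e_i$ be the set of points of $e$ that face $f_i$. Any two points of $e_i$ see a common point of $f_i$. The sets $e_1,e_2$ are open in $e$ and cover it, so they intersect unless one is empty. Thus any two points of $e$ are joined by a diffuse reflection path with at most four segments.
\end{proof}

We use the following notion of domination.

\begin{definition}
A window of an interval $A\subseteq L_j$ is \emph{dominated} at step $j$ if $L_j$ contains all points of its lead edge close enough to the pivot. Otherwise it is \emph{live}.
\end{definition}

Every point in the relative interior of a window sees the pivot and faces the lead edge. This gives:

\begin{observation}\label{obs:dom}
If a window is dominated at step $j$, then its relative interior is seen by a single component of $L_j$, which has the pivot as an endpoint. In particular, a window is live if it contains a point of $\inte P$ that is dark at step $j+1$.
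\end{observation}

\paragraph{Shadow rays towards a target.}
A point of an edge is \emph{generic} if it lies on no line through two vertices other than the line of its own edge. Fix a generic point $t$, the \emph{target}. For a point $p\ne t$ on an edge, let $\tau(p)$ be the first vertex on $\pi(p,t)$, or $t$ if there is none. The \emph{breakpoints} are:
\begin{itemize}
\item[(i)] the target and the vertices of $P$;
\item[(ii)] one arbitrary point in each component of $L_0$;
\item[(iii)] every point $p$ on an edge such that $v=\tau(p)$ is a vertex seen by $p$, and the line $pv$ contains an edge at $v$ or the first segment of $\pi(v,t)$.
\end{itemize}
There is at most one breakpoint of type (ii) per edge, and at most three of type (iii) per vertex $v$. So there are $O(n)$ breakpoints.

Let $Q\subset\partial P$ be a finite set containing all breakpoints, and call the components of $\partial P\setminus Q$ \emph{pieces}. The pieces refine the shortest path map of $t$ along the boundary. Hence $\tau$ is constant on each piece, and if it is a vertex, then the geodesics from the piece to $t$ turn there. A piece is \emph{flat} if $\tau$ lies in the closure of its edge. All points of a piece that is not flat see $\tau$.

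Let $x$ lie in a piece for which $\tau(x)$ is a vertex. The \emph{shadow ray} of $x$ is the chord that starts at $\tau(x)$ and continues the segment $x\tau(x)$. Let $\varphi(x)$ be its other end, and let $\Pi(x)$ be the subpolygon that it cuts off and that contains $t$. The point $x$ sees no point of $\Pi(x)$ except possibly $\tau(x)$. As $x$ moves along its piece, the shadow ray rotates monotonically about $\tau(x)$, or stays fixed if the piece is flat. So the polygons $\Pi(x)$ are nested. We say that $x'$ is \emph{ahead} of $x$ if they lie in the same piece and $\Pi(x')\subseteq\Pi(x)$.

A \emph{fragment} at step $j$ is a component of $L_j\setminus Q$. It is a \emph{root} if it has an endpoint in $Q$, and \emph{inner} otherwise. An inner fragment $B$ is a component of $L_j$ whose closure lies in one piece. In particular, its endpoints are dark at step $j$.

\begin{observation}\label{obs:pivot}
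If $B$ is an inner fragment and $\tau(B)$ is a vertex, then $t$ lies in a pocket of $B$ with pivot $\tau(B)$.
\end{observation}

Indeed, all geodesics from the closure of $B$ to points near $t$ turn at $\tau(B)$, so $t$ lies in a pocket. By (F3), one of the geodesics from the closure of $B$ to $t$ runs straight to the pivot. As it turns at its first vertex $\tau(B)$, this vertex is the pivot.

We call an inner fragment $B$ at step $j$ \emph{live} if $\tau(B)=t$, or if the window of this pocket is live at step $j$. The next lemma is the heart of the argument: a live fragment can only be lit along a shadow ray.

\begin{lemma}\label{lem:ray}
Let $B$ be a live inner fragment at step $j+1$, and let $x\in L_j\setminus Q$ be a generic point that sees a point of $B$. Let $I\subseteq B$ be the interval that $x$ sees on the edge of $B$. Then $\tau(x)$ is a vertex, $\varphi(x)$ is an endpoint of $I$, and $I$ lies outside $\Pi(x)$.
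\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the endpoints of $I$. They lie in the closure of $B$, so neither is in $Q$, and $\tau(p_1)=\tau(p_2)=\tau(B)=:v$. The closed triangle $\Theta=xp_1p_2$ lies in $P$. Since $x$ does not see $p_i$, the open segment $xp_i$ contains a vertex $r_i$. This vertex is unique because $x$ is generic and no three vertices are collinear. Let $\Pi_i$ be the subpolygon cut off by the chord $r_ip_i$ on the side away from $\Theta$.

It suffices to show that $t\in\Pi_i$ for some $i$, because then $\tau(x)=r_i$ and $\varphi(x)=p_i$. For this, it suffices to show that $\pi(p_1,t)$ leaves $\Theta$ into $\Pi_2$, or that $\pi(p_2,t)$ leaves $\Theta$ into $\Pi_1$. Indeed, a geodesic that has left $\Theta$ never returns to the chord $r_ip_i\subset\Theta$, by (F1).

If the piece of $B$ is flat, then $v$ lies on the line of $I$, say beyond $p_2$. So $\pi(p_1,t)$ runs through $p_2$ into $\Pi_2$.

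Otherwise $p_1$ and $p_2$ both see $v$. The triangle $\Theta'=vp_1p_2$ lies on the same side of $I$ as $\Theta$. Its interior and its open sides $vp_1$, $vp_2$ lie in $\inte P$. Suppose first that $v\notin\Theta$. Since $x\in\partial P$, we also have $x\notin\Theta'$. So two sides cross, say $p_1v$ crosses $xp_2$ at a point $o$. The segment from $o$ to $p_2$, without $p_2$, lies in $\inte P$. Hence $o$ lies strictly between $r_2$ and $p_2$, and $\pi(p_1,t)$ leaves $\Theta$ into $\Pi_2$.

Suppose finally that $v\in\Theta$. Then $v$ lies on a side, say $xp_2$, and $v=r_2$ because $p_2$ sees $v$. Since $p_2$ is not a breakpoint, neither edge at $v$ lies on the line $xp_2$. Thus $x$ sees $v$, and both edges at $v$ lie strictly on one side of this line. The point $x$ faces one of them, $f$, and $p_2$ faces the other, $f'$. Points of $B$ near $p_2$ also face $f'$, so $f'$ is not the lead edge of the pocket of $B$ given by Observation~\ref{obs:pivot}. The lead edge is therefore $f$. But $x$ sees all points of $f$ near $v$, so they belong to $L_{j+1}$. This contradicts the assumption that $B$ is live.
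\end{proof}

If a fragment $A$ at step $j$ sees a point of a live inner fragment $B$ at step $j+1$, we call $B$ a \emph{child} of $A$. Visibility is an open condition, so in this case some generic point of $A$ sees a point of $B$.

\begin{lemma}\label{lem:child}
Let $B$ be a child of $A$. If a generic point $x\in A$ sees a point of $B$, then so does every generic point $x'\in A$ ahead of $x$. Consequently, $A$ has at most one child.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ray}, $v=\tau(A)$ is a vertex, and $B$ contains the points next to $\varphi(x)$ outside $\Pi(x)$. If the piece of $A$ is flat, then every point of $A$ has the same shadow ray and sees such points.

Otherwise, move a point $q$ from $\varphi(x)$ along the edge of $B$ into $\Pi(x)$, and let $x(q)$ be the point of $A$ on the line $qv$. Then $x(q)$ moves from $x$ towards $x'$. Stop as soon as $x(q)=x'$, or $q$ reaches the end of $B$, or the open segment $vq$ meets $\partial P$. At that moment $x(q)$ still sees $v$, and neither edge at $v$ lies on the line $qv$, because $A$ contains no breakpoint. So the open segment $x(q)q$ touches $\partial P$ only at $v$ and possibly at one vertex $u$ between $v$ and $q$. The edges at $u$ and $v$ all lie on the side of the line towards which $q$ is moving. Hence $x(q)$, and all points slightly ahead of it, see points just before $q$. These points belong to $B$.

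If $x(q)=x'$, we are done. Otherwise, let $x''\in A$ be a generic point slightly ahead of $x(q)$. If $u$ exists, then the shadow ray of $x''$ ends near $u$, away from the edge of $B$. This contradicts Lemma~\ref{lem:ray}. If $u$ does not exist, then $q$ is an endpoint of $B$ and is seen by $x''$. This is impossible, since $q$ is dark at step $j+1$.

Finally, if $A$ has children $B$ and $B'$, then a generic point $x'\in A$ far enough ahead sees points of both. By Lemma~\ref{lem:ray}, both contain the points next to $\varphi(x')$ outside $\Pi(x')$. So $B=B'$.
\end{proof}

\paragraph{Tracing fragments back.}
Next we show that the inner fragments that are not live can be dropped.

\begin{lemma}\label{lem:parent}
There are no inner fragments at step $0$. Every live inner fragment $B$ at step $j+1$ is the child of a root or of a live inner fragment at step $j$.
\end{lemma}

\begin{proof}
Each component of $L_0$ contains a breakpoint, so inner fragments are disjoint from $L_0$. This proves the first claim, and shows that $B$ is the child of some fragment $A$ at step $j$. Suppose that $A$ is inner and not live. Let $x\in A$ be a generic point that sees a point of $B$, and let $f$ be the lead edge of the pocket of $A$ containing $t$. Then $L_j$ contains all points of $f$ near the pivot $\tau(x)$, and those closest to the pivot belong to a root $U$.

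The point $x$ faces, or lies on, the other edge at $\tau(x)$. So $\varphi(x)$ faces $f$, and is seen by $U$. Thus $\varphi(x)\in L_{j+1}$. By Lemma~\ref{lem:ray}, $\varphi(x)$ lies in the closure of $B$, and hence in $B$. So $B$ is a child of $U$.
\end{proof}

For each live inner fragment, fix one fragment as in Lemma~\ref{lem:parent} and call it the \emph{parent}. Following parents, we always arrive at a root. This root, together with its step, is the \emph{origin} of the fragment.

\begin{lemma}\label{lem:count}
Let $\Pi\subseteq P$ be a closed set. At any step, at most $16\,|Q\cap\Pi|$ live inner fragments have their origin in $\Pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:child}, different fragments at the same step have different origins. So it suffices to count the roots in $\Pi$ that have a child, over all steps.

Let $A$ be such a root at step $j$, on an edge $e$, and let its child lie on an edge $e'$. If $L_{j-8}$ met $e$, then by Lemma~\ref{lem:edge} the set $L_{j-4}$ would contain $e$, the set $L_{j-3}$ would meet $e'$, and $L_{j+1}$ would contain $e'$. This is impossible, since the endpoints of the child are dark. Hence $j$ is one of the first eight steps at which $e$ has a lit point. At each step, each side of a point of $Q\cap\Pi$ is adjacent to at most one root.
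\end{proof}

The following lemma will help us locate origins in Section~\ref{sec:interior}.

\begin{lemma}\label{lem:trap}
Let $\Pi$ be a subpolygon cut off by a chord with both ends in $Q$, and suppose that $t\notin\Pi$. If a live inner fragment and its parent lie in $\Pi$, then so does its origin.
\end{lemma}

\begin{proof}
Every fragment is contained in $\Pi$ or disjoint from it. By induction, it suffices to show that if a fragment $A$ and its child $B$ lie in $\Pi$, then $A$ sees no point of an edge outside $\Pi$.

Suppose that it does. Then so does some generic point $x_0\in A$. By Lemma~\ref{lem:child}, there is a generic point $x\in A$, ahead of or equal to $x_0$, that sees a point of $B$. Both $x$ and $\varphi(x)$ lie in $\Pi$, so the shadow ray of $x$ does too. The set $P\setminus\Pi$ is connected, avoids this ray, and contains $t$. It is therefore contained in $\Pi(x)\subseteq\Pi(x_0)$. Since it does not contain $\tau(x_0)$, none of its points is seen by $x_0$, a contradiction.
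\end{proof}

We can now bound the lit boundary.

\begin{theorem}\label{thm:boundary}
For every $k$, the lit boundary $L_k$ has $O(n)$ components on each edge. Altogether, only $O(n^2)$ different intervals occur as components of $L_0,L_1,L_2,\dots$
\end{theorem}

\begin{proof}
Choose the target on the given edge $e$, and let $Q$ be the set of breakpoints. At most $2|Q|$ components have a point of $Q$ in their closure. Every other component on $e$ is an inner fragment with $\tau=t$, and hence is live. Lemma~\ref{lem:count}, with $\Pi=P$, gives the first claim. The second follows because $L_j\cap e$ takes at most five nonempty values, by Lemma~\ref{lem:edge}.
\end{proof}

The same argument bounds the live windows.

\begin{corollary}\label{cor:windows}
Consider the live windows of the components of $L_j$. For every vertex $u$, only $O(n)$ of them have $u$ in their pocket but not on the window. Consequently, their pockets have total size $O(n^2)$.
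\end{corollary}

\begin{proof}
Choose the target so close to $u$ that it lies in all these pockets and on none of their windows. Each component accounts for at most one of the windows. Such a component either has a breakpoint in its closure, or is a live inner fragment. By Lemma~\ref{lem:count}, there are $O(n)$ of them. The second claim follows by summing over $u$.
\end{proof}

\subsection{Algorithm to Construct the Lit Boundary}

We compute $L_0,L_1,\dots$ in order, keeping the lit intervals of each edge in a balanced search tree. To obtain $L_{j+1}$, we only need to process the components of $L_j$ that were not already components of $L_{j-1}$. For each of them we compute the interval that it sees on every edge. This takes $O(n)$ time once $P$ is triangulated~\cite{ghlst}. We merge each of these intervals into the tree of its edge in $O(\log n)$ amortized time.

By Theorem~\ref{thm:boundary}, we process $O(n^2)$ components in total. By Lemma~\ref{lem:edge}, each edge changes at most five times, so the process ends after $O(n)$ steps. We store all versions of each edge.

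Let $z\in\inte P$ be a point not seen by $s$. The least number of reflections needed to reach $z$ is $j+1$, where $j$ is the first step at which $\Vis(z)$ meets $L_j$. We pick a point $y$ in this intersection and continue in the same way from $y$, until we reach $L_0$. Each of the $O(n)$ rounds needs one visibility polygon and a scan of the $O(n^2)$ stored intervals. Hence:

\begin{theorem}\label{thm:alg}
All lit boundaries $L_j$, and a diffuse reflection path with the fewest reflections from $s$ to a given point of $\inte P$, can be computed in $O(n^3\log n)$ time.
\end{theorem}

\section{The Lit Interior}\label{sec:interior}

Fix $k\ge1$. From now on, \emph{dark} refers to step $k$, and \emph{live} refers to step $k-1$. We call the components of $L_{k-1}$ \emph{viewpoints}. By~\eqref{eq:union}, the dark points of $\inte P$ are those that no viewpoint sees. The boundary of the dark set lies on the $O(n^2)$ live windows, which already gives a bound of $O(n^4)$. To improve it, we triangulate $P$, bound the complexity in each triangle by a number of pairs of viewpoints, and then count these pairs over all triangles.

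\subsection{Complexity within a Triangle}

A \emph{split} of a set $Z$ is a partition of $Z$ into two nonempty parts. Two splits \emph{cross} if each part of one meets each part of the other. We start with a lemma on half-planes. Its first step is a planar case of the Sauer--Shelah lemma in Pajor's form.

\begin{lemma}\label{lem:cells}
Let $\Delta$ be an open triangle and $\mathcal H$ a set of $N$ closed half-planes. Let $Z$ be a union of pairwise disjoint nonempty \emph{cells}, each of which is the intersection of $\Delta$ with some members of $\mathcal H$, and is contained in or disjoint from every member of $\mathcal H$. Let $X$ be the number of crossing pairs among the distinct splits of the form $\{Z\cap H,Z\setminus H\}$, $H\in\mathcal H$. Then the cells have total complexity $O(1+N+X)$.
\end{lemma}

\begin{proof}
We first bound the number $M$ of cells. Apply the distinct splits one at a time, starting from the single group $Z$ and ending with the cells. At all times the groups lie in disjoint convex regions. The groups cut by a new split are thus ordered along its bounding line. Consecutive ones are separated by earlier splits, a different one for each consecutive pair, and these splits all cross the new one. Hence $M\le1+N+X$.

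Now consider the line bounding some $H\in\mathcal H$. The cells that meet this line are contained in $H$ and are ordered along it. We call the open segment of the line between two consecutive ones a \emph{gap}. Each side of a cell lies on such a line or on $\partial\Delta$, so the total complexity is $O(M+N+G)$, where $G$ is the number of gaps.

View the gaps as edges of a graph on the cells. Two cells are joined by at most two gaps, since gaps lie on outer common tangents. So a family of pairwise noncrossing gaps has at most $6M$ members, by planarity. A family with $c$ crossings has at most $6M+c$ members.

Fix $z_0\in Z$, and call the part of a split that avoids $z_0$ its \emph{cap}. A gap \emph{supports} a set $Y\subseteq Z$ if both of its ends are in $Y$ and its line is a supporting line of $Y$. Every cap is the intersection of $Z$ with an open or closed half-plane, and a half-plane meets a closed convex curve in an arc. Therefore:
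\begin{itemize}
\item[($*$)] For any $Y\subseteq Z$ and any cap $K$, at most two gaps that support $Y$ have exactly one end in $K$.
\end{itemize}
We divide the gaps into two families.

The first family consists of the gaps that support some cap. Suppose that two of them, $\xi$ and $\xi'$, cross, and that they support the caps $K$ and $K'$. One end of $\xi$ lies strictly beyond the line of $\xi'$, and so is not in $K'$. The other end is in $K'$, because the crossing point lies in the convex hull of $K'$, which is disjoint from that of $Z\setminus K'$. Likewise, $\xi'$ has exactly one end in $K$. Since $z_0\notin K\cup K'$, the two splits cross. By ($*$), this family has at most $4X$ crossings.

The second family consists of the remaining gaps. We discard the first and last of them on each line, at most $2N$ in total. Suppose that two of the others, $\xi$ and $\xi'$, cross, and that they lie on the boundaries of $H,H'\in\mathcal H$. Both half-planes contain $z_0$, as otherwise the corresponding gap would support a cap. So $K=Z\setminus H$ and $K'=Z\setminus H'$ are caps. The gap $\xi$ has exactly one end in $K'$ and none in $K$, and symmetrically for $\xi'$. Thus neither cap contains the other.

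If $K$ and $K'$ were disjoint, then $K'\subseteq H$. All gaps on the line of $\xi$ beyond its end in $K'$ would then support $K'$, and $\xi$ would have been discarded. So the two splits cross. By ($*$), applied to $Z\setminus K$ and $Z\setminus K'$, there are again at most $4X$ crossings. We conclude that $G\le2N+2(6M+4X)$.
\end{proof}

Let $\Delta$ be an open triangle of the triangulation, and let $Z$ be its set of dark points. If the window of a pocket $\Pi$ meets $\Delta$, then $\Pi\cap\Delta=H\cap\Delta$ for a closed half-plane $H$ bounded by the line of the window. If not, $\Pi$ contains $\Delta$ or is disjoint from it.

\begin{observation}\label{obs:two}
At most two windows of an interval $A$ meet $\Delta$.
\end{observation}

\begin{proof}
Let $d$ be the closed side of $\Delta$ that contains $A$ or separates it from $\Delta$. By (F3), the line of each such window meets $d$, so its half-plane contains an end of $d$. Each of the half-planes has a corner of $\Delta$ in its interior. This corner lies in none of the others, because they are disjoint within $\Delta$. With three half-planes, all corners would be used in this way. The one containing the corner opposite to $d$ could then contain no end of $d$.
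\end{proof}

Let $A\subseteq L_{k-1}$ be an interval. Then $Z$ is covered by at most two pockets of $A$. If it meets two, we say that $A$ \emph{induces} the corresponding split of $Z$. Similarly, a chord induces a split if it avoids $Z$ and has points of $Z$ on both sides. A \emph{sight chord} of $A$ is a chord with an end in $A$.

\begin{observation}\label{obs:chord}
If a chord induces a split and its relative interior lies in $\Vis(A)$, then $A$ induces the same split. Conversely, if $A$ induces a split, then so does one of its sight chords.
\end{observation}

The first claim holds because each pocket of $A$ lies on one side of the chord. For the second, join two points of $Z$ in different pockets by a segment, and take a sight chord through a visible point of this segment.

\begin{lemma}\label{lem:triangle}
The set $Z$ has complexity $O(n+X_\Delta)$, where $X_\Delta$ is the number of crossing pairs among the distinct splits of $Z$ induced by viewpoints.
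\end{lemma}

\begin{proof}
Put two points of $Z$ in the same cell if they lie in the same pocket of every viewpoint. Let $\mathcal H$ consist of the half-planes of the live windows of viewpoints that meet $\Delta$. Each of these windows has a corner of $\Delta$ in its pocket but not on the window. So $|\mathcal H|=O(n)$ by Corollary~\ref{cor:windows}.

A cell is the intersection of $\Delta$ with finitely many closed half-planes of windows. By convexity, those whose lines miss the cell are redundant. The other windows contain a dark point of $\Delta$, and are live by Observation~\ref{obs:dom}. Moreover, each cell is contained in or disjoint from each pocket. Hence Lemma~\ref{lem:cells} applies.
\end{proof}

\subsection{Complexity of the Lit Region}

It remains to bound the sum of the numbers $X_\Delta$. We first describe how two intervals with crossing splits are placed.

\begin{lemma}\label{lem:cross}
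Suppose that the intervals $A,A'\subseteq L_{k-1}$ induce crossing splits in $\Delta$. Let $\Pi_1,\Pi_2$ and $\Pi_1',\Pi_2'$ be their pockets that meet $\Delta$, with windows $w_1,w_2$ and $w_1',w_2'$. Then:
\begin{itemize}
\item[(a)] each $w_i$ crosses each $w'_h$ inside $\Delta$;
\item[(b)] $A'$ is contained in $\Pi_1$ or in $\Pi_2$;
\item[(c)] if $A'\subseteq\Pi_i$, then every sight chord of $A'$ that ends outside $\Pi_i$ induces the same split as $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose points $z_{ih}\in Z\cap\Pi_i\cap\Pi'_h$. They realize all four combinations of being inside or outside the half-planes of $w_i$ and $w'_h$. So the two bounding lines cross in the convex hull of these points, which proves (a).

By Observation~\ref{obs:chord}, some sight chord of $A'$ meets both segments $z_{11}z_{12}\subset\Pi_1$ and $z_{21}z_{22}\subset\Pi_2$. It thus crosses $w_1$ and $w_2$, and has one end in each of the two pockets. Say that its end in $A'$ lies in $\Pi_1$. If $A'\not\subseteq\Pi_1$, then $A'$ contains the far end of $w_1$, and sees the whole relative interior of $w_1$. But by (a), this window passes through $\Pi_1'$. This proves (b).

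By (a), the two end portions of $w_i$ lie in $\Pi_1'$ and $\Pi_2'$, respectively. A chord as in (c) crosses $w_i$ at a point seen by $A'$, which lies between these portions. So the chord separates $\Pi_1'$ from $\Pi_2'$.
\end{proof}

\begin{lemma}\label{lem:pairs}
The sum of $X_\Delta$ over all triangles is $O(n^2)$.
\end{lemma}

\begin{proof}
Call a viewpoint \emph{anchored} if it has a vertex of $P$ as an endpoint. There are at most $2n$ of these. In each triangle $\Delta$, and for each split induced there by a viewpoint, we choose a \emph{representative}. This is a viewpoint that induces the split, and that is anchored or has both of its windows in $\Delta$ live. One exists: if a viewpoint has a dominated window in $\Delta$, then by Observations~\ref{obs:dom} and~\ref{obs:chord} an anchored viewpoint induces the same split.

For a viewpoint $R$, let $\mathcal W(R)$ be the set of its pockets that meet a triangle in which $R$ is a representative. The pockets of an anchored viewpoint have total size at most $n$. For the other viewpoints, all pockets in $\mathcal W(R)$ have live windows. So Corollary~\ref{cor:windows} gives
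\begin{equation}\label{eq:sizes}
\sum_R\ \sum_{\Pi\in\mathcal W(R)}|\Pi|=O(n^2).
\end{equation}

Two viewpoints are \emph{partners} if they represent crossing splits in some triangle. This triangle is unique. Indeed, by Lemma~\ref{lem:cross}(b) each of them lies in a pocket of the other, and by (a) the windows of these two pockets cross inside the triangle. Hence $\sum_\Delta X_\Delta$ is at most the number of pairs of partners. In view of~\eqref{eq:sizes}, it suffices to show that every viewpoint $R$ has $O\big(\sum_{\Pi\in\mathcal W(R)}|\Pi|\big)$ partners.

Choose the target $t$ in $R$, and let $Q$ consist of the breakpoints and the far ends of the windows of $R$. Let $\Pi$ be a pocket of $R$. For every point $p$ of an edge in $\Pi$, the geodesic $\pi(p,t)$ passes through the pivot, so $\tau(p)$ is a vertex in $\Pi$. Thus the breakpoints of type (iii) in $\Pi$ come from vertices in $\Pi$, and
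\begin{equation}\label{eq:local}
|Q\cap\Pi|=O(|\Pi|).
\end{equation}

Let $R'$ be a partner of $R$ in a triangle $\Delta$, and let $\Pi_1,\Pi_2\in\mathcal W(R)$ be the pockets of $R$ that meet $\Delta$. By Lemma~\ref{lem:cross}(b), $R'$ lies in one of them. By~\eqref{eq:local}, the partners that have a point of $Q$ in their closure are within the claimed bound. So assume that $R'$ is an inner fragment at step $k-1$. It is not anchored, so both of its windows in $\Delta$ are live. By Lemma~\ref{lem:cross}(b), with the roles exchanged, $t$ lies in the pocket of one of them. Hence $R'$ is a live inner fragment.

We claim that the origin of $R'$ lies in $\Pi_1$ or $\Pi_2$. We follow the parents of $R'$, which are all subsets of $L_{k-1}$. We maintain the invariant that the current fragment $C$ induces the same split in $\Delta$ as $R'$. By Lemma~\ref{lem:cross}(b), it then lies in some $\Pi_i$. There are three cases:
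\begin{itemize}
\item If $C$ is a root, then it is the origin.
\item If the parent of $C$ also lies in $\Pi_i$, then so does the origin, by Lemma~\ref{lem:trap}.
\item Otherwise the parent is disjoint from $\Pi_i$. By Lemma~\ref{lem:cross}(c), a chord joining it to $C$ induces the same split as $C$. By Observation~\ref{obs:chord}, so does the parent, and we continue from there.
\end{itemize}
This proves the claim. By Lemma~\ref{lem:count} and~\eqref{eq:local}, each $\Pi\in\mathcal W(R)$ contains the origins of only $O(|\Pi|)$ partners, and the lemma follows.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $P$ be a simple polygon with $n$ vertices, no three of them collinear, and let $s\in\inte P$. For every $k$, the region $V_k$ lit by $s$ after at most $k$ diffuse reflections has complexity $O(n^2)$, where the constant does not depend on $k$.
\end{theorem}

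\begin{proof}
For $k=0$ the complexity is $O(n)$, so let $k\ge1$. By Lemmas~\ref{lem:triangle} and~\ref{lem:pairs}, the $n-2$ open triangles contribute $O(n^2)$ in total. By Theorem~\ref{thm:boundary}, so do the edges of $P$.

Finally, consider an endpoint in $\inte P$ of a maximal lit segment of a diagonal. It is dark, and lies on a window of a viewpoint that crosses the diagonal there. This window is live by Observation~\ref{obs:dom}, and has an end of the diagonal in its pocket but not on the window. By Corollary~\ref{cor:windows}, each diagonal contains $O(n)$ such points.
\end{proof}

\section{Final Remarks}

We have shown that the maximum complexity of the lit region is $\Theta(n^2)$. Thus any number of diffuse reflections in a simple polygon is, in the worst case, no more complex than one. The proof relies on $P$ being simple, since a target must lie behind a single shadow ray of each lit point.

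Several questions remain. The lit boundaries have total size $O(n^2)$, but our algorithm spends linear time on every lit interval. Can they be computed in nearly quadratic time, by following only the live windows? Can the same be done for $V_k$ itself? Finally, Theorem~\ref{thm:main} bounds the number of holes of $V_k$ by $O(n^2)$, whereas the construction in~\cite{holes} has $\Omega(n)$ holes. We have not determined the exact order.

\begin{thebibliography}{99}\small

\bibitem{specular} B.~Aronov, A.~R.~Davis, T.~K.~Dey, S.~P.~Pal, and D.~C.~Prasad. Visibility with multiple reflections. \emph{Discrete Comput. Geom.}, 20(1):61--78, 1998.

\bibitem{one} B.~Aronov, A.~R.~Davis, T.~K.~Dey, S.~P.~Pal, and D.~C.~Prasad. Visibility with one reflection. \emph{Discrete Comput. Geom.}, 19(4):553--574, 1998.

\bibitem{adiy} B.~Aronov, A.~R.~Davis, J.~Iacono, and A.~S.~C.~Yu. The complexity of diffuse reflections in a simple polygon. In \emph{Proc. LATIN 2006}, LNCS 3887, pages 93--104, 2006.

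\bibitem{diameter} G.~Barequet, S.~M.~Cannon, E.~Fox-Epstein, B.~Hescott, D.~L.~Souvaine, C.~D.~T\'oth, and A.~Winslow. Diffuse reflection diameter in simple polygons. \emph{Discrete Appl. Math.}, 210:123--132, 2016.

\bibitem{bishnu} A.~Bishnu, S.~K.~Ghosh, P.~P.~Goswami, S.~P.~Pal, and S.~Sarvattomananda. An algorithm for computing constrained reflection paths in simple polygon. arXiv:1304.4320.

\bibitem{holes} S.~Brahma, S.~P.~Pal, and D.~Sarkar. A linear worst-case lower bound on the number of holes inside regions visible due to multiple diffuse reflections. \emph{J. Geom.}, 81:5--14, 2004.

\bibitem{radius} E.~Fox-Epstein, C.~D.~T\'oth, and A.~Winslow. Diffuse reflection radius in a simple polygon. \emph{Algorithmica}, 76(4):910--931, 2016.

\bibitem{book} S.~K.~Ghosh. \emph{Visibility Algorithms in the Plane}. Cambridge University Press, 2007.

\bibitem{ghosh-approx} S.~K.~Ghosh, P.~P.~Goswami, A.~Maheshwari, S.~C.~Nandy, S.~P.~Pal, and S.~Sarvattomananda. Algorithms for computing diffuse reflection paths in polygons. \emph{The Visual Computer}, 28(12):1229--1237, 2012.

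\bibitem{ghlst} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.~E.~Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica}, 2:209--233, 1987.

\bibitem{terrain} F.~Hurtado, M.~L\"offler, I.~Matos, V.~Sacrist\'an, M.~Saumell, R.~I.~Silveira, and F.~Staals. Terrain visibility with multiple viewpoints. arXiv:1309.4323.

\bibitem{minlink} I.~Kostitsyna, M.~L\"offler, V.~Polishchuk, and F.~Staals. On the complexity of minimum-link path problems. In \emph{Proc. 32nd Symposium on Computational Geometry}, 2016. arXiv:1603.06972.

\bibitem{ppd} D.~C.~Prasad, S.~P.~Pal, and T.~K.~Dey. Visibility with multiple diffuse reflections. \emph{Comput. Geom.}, 10(3):187--196, 1998.

\bibitem{suri} S.~Suri. A linear time algorithm for minimum link paths inside a simple polygon. \emph{Comput. Vision Graph. Image Process.}, 35:99--110, 1986.

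\end{thebibliography}

\end{document}
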